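\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Weak Closure and Simple Root Coordinates]
{Weak Closure and Simple Root Coordinates\\ in Chevalley Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}

\begin{document}

\begin{abstract}
Guralnick and R\"ohrle showed that, over all but a few fields,
a weakly closed unipotent subgroup of a split Chevalley group is the
unipotent radical of its normalizer. We give a short proof from textbook
facts, which avoids the classification of the unipotent subgroups
normalized by a torus. The argument also determines exactly for which
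split groups the conclusion holds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given groups $X \le U \le G$, one calls $X$ \emph{weakly closed in $U$}
if $gXg^{-1} \le U$, for $g \in G$, forces $gXg^{-1} = X$.
Suppose that $G$ is a split Chevalley group and that $U$ is the unipotent
radical of a Borel subgroup. Guralnick and R\"ohrle
\cite[Thm.\ 2.3]{GR} proved, under a condition $(\dag)$ on the ground
field, that every such $X$ is the unipotent radical of a parabolic
subgroup.

In this note we give a simpler proof of their theorem
(Theorem \ref{main}).
The proof in \cite{GR}, the only one we know of, rests on two imported
results. The first says that a subgroup of $U$ normalized by the split
torus is generated by root subgroups; see the work of Azad, Seitz and
Vavilov quoted in \cite[\S 2]{GR}. This carries the main difficulty.
It concerns all positive roots at once, in a non-abelian group, and it is
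delicate over small or imperfect fields (cf.\ Example \ref{ex:g2}).
The second, quoted from Parker and R\"ohrle, describes a unipotent radical
as the normal closure of its simple root subgroups.

We invoke neither result, and we never decompose $X$ into root subgroups.
Instead we map $X$ to a product of copies of the ground field by taking
the coordinates at the simple roots. The Chinese remainder theorem
shows that the image is an ideal (Lemma \ref{l:torus}), so a single
non-zero coordinate yields a whole factor. One commutator relation
in rank $2$ (Lemma \ref{l:comm}) and the nilpotence of $U$ then recover
$X$ from its image.
In Section \ref{sec:small}, which is not needed for this proof, we deduce
the exact list of exceptions (Corollary \ref{c:list}). It is shorter than
the list excluded by $(\dag)$.

We keep two ideas from \cite{GR}: the normalizer of $X$ is parabolic, and
weak closure should be tested on simple reflections. Separating roots by
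torus elements is a classical device, which also underlies the first
result above, and our use of nilpotence is the familiar one from
Burnside's basis theorem. Lemma \ref{l:comm} is a relative form of the
description of $[U,U]$ given for finite groups by Howlett \cite{Howlett}.
For related results on the normal structure of $U$ see \cite{HLM} and
\cite{LS}.

\smallskip

Throughout, $k$ is a field and $G$ is a Chevalley group over $k$ as in
\cite{Steinberg}; the isogeny type plays no role. Its root system $\Psi$
has positive roots $\Psi^+$, simple roots $\Pi$ and Weyl group $W$, and
$G$ is generated by the root subgroups
$U_\gamma = \{x_\gamma(c) \mid c \in k\}$.
We have $U = \langle U_\gamma \mid \gamma \in \Psi^+\rangle$ and $B = TU$,
where $T$ is the abelian group generated by the elements $h_\alpha(c)$,
for $\alpha \in \Pi$ and $c \in k^*$.
Elements of $W$, such as the reflections $s_\gamma$, also stand for
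representatives in $G$. For $J \subseteq \Pi$ let $\Psi_J$ be the set of
roots in the span of $J$. We identify the types $C_1 = A_1$, $C_2 = B_2$
and $D_3 = A_3$.

Our sources for the basic theory are \cite{Carter} and \cite{Steinberg}.

\section{Weakly Closed Subgroups in Split Groups}
\label{sec:main}

We begin with the four standard facts on which the proof depends; see
\cite[\S\S 4.3, 5.2, 5.3, 7.1, 8.2--8.5]{Carter} and
\cite[\S 3]{Steinberg}.

\begin{itemize}
\item[(A)]
The group $U$ is nilpotent. Each $u \in U$ is uniquely a product
$\prod_{\gamma \in \Psi^+} x_\gamma(u_\gamma)$, taken in a fixed order
compatible with height. For $w \in W$ we have $wuw^{-1} \in U$ if and only
if $u_\gamma = 0$ whenever $w\gamma$ is negative.

\item[(B)]
For $t \in T$ we have $t x_\gamma(c) t^{-1} = x_\gamma(\gamma(t)c)$, where
the character $\gamma$ of $T$ is given by
$\gamma(h_\alpha(c)) = c^{\langle \gamma, \alpha^\vee \rangle}$.

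\item[(C)]
Every subgroup $P \ge B$ is a standard parabolic subgroup. Thus there is a
subset $J \subseteq \Pi$, the \emph{type} of $P$, such that
$s_\gamma \in P$ precisely for $\gamma \in \Psi_J$. The unipotent radical
of $P$ is the normal subgroup
\[
P_u = \{u \in U \mid u_\gamma = 0
\text{ for all } \gamma \in \Psi_J \cap \Psi^+\}.
\]

\item[(D)]
For linearly independent roots $\gamma, \delta$ there are integers $C_{ij}$
with
\[
[x_\gamma(c), x_\delta(d)] = \prod_{i,j > 0}
x_{i\gamma + j\delta}(C_{ij}c^id^j),
\]
the product being over the roots $i\gamma + j\delta$ in order of
increasing $i+j$. Here $C_{1j} = \pm\binom{p+j}{j}$, where $p$ is maximal
with $\gamma - p\delta \in \Psi$. In particular, $C_{1j} = \pm 1$ if
$\gamma - \delta \notin \Psi$.
\end{itemize}

Regard $k^\Pi$ as a ring, the product of $|\Pi|$ copies of $k$.
No simple root occurs on the right in (D) when $\gamma$ and $\delta$ are
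positive, so
\[
\pi : U \to k^\Pi, \qquad u \mapsto (u_\alpha)_{\alpha \in \Pi},
\]
is a homomorphism onto the additive group of this ring. The map
$t \mapsto (\alpha(t))_{\alpha \in \Pi}$ extends to a ring homomorphism
$\rho : \Z T \to k^\Pi$ on the group ring of $T$, and (B) gives
\begin{equation}
\label{e:action}
\pi(tut^{-1}) = \rho(t)\pi(u) \qquad (t \in T,\ u \in U).
\end{equation}

Our first lemma controls what is lost in applying $\pi$.

\begin{lemma}
\label{l:comm}
Suppose that $|k|$ exceeds the multiplicity of every bond in the Dynkin
diagram. Then $P_u \cap \ker \pi \le [P_u, U]$ for every $P \ge B$.
\end{lemma}

\begin{proof}
Let $P$ have type $J$ and put $N = [P_u,U]$. We must show that
$U_\gamma \le N$ for each non-simple $\gamma \in \Psi^+ \setminus \Psi_J$.
Write $\gamma$ as a sum of two positive roots. The roots in the plane
they span form a system of type $A_2$, $B_2$ or $G_2$; put $m = 1$, $2$
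or $3$ accordingly. Let $a, b$ be the base of this system determined by
$\Psi^+$, with $a$ at least as long as $b$. Then $\gamma$ is one of the
roots $ia + jb$ with $i,j > 0$. As $\gamma \notin \Psi_J$, at least one of
$a, b$ lies outside $\Psi_J$, and hence so do all these roots.
By (D), the group $N$ contains
\begin{equation}
\label{e:comm}
[x_a(c), x_b(d)] =
x_{a+b}(\epsilon_1 cd) \cdots x_{a+mb}(\epsilon_m cd^m)\, z
\qquad (c,d \in k),
\end{equation}
with fixed signs $\epsilon_j$. Here $z = 1$ unless $m = 3$, in which case
$z \in U_{2a+3b} = [U_{a+3b}, U_a] \le N$.

Since $P_u/N$ is abelian, the map
$(c_j) \mapsto \prod_j x_{a+jb}(\epsilon_j c_j) N$ is a homomorphism
$k^m \to P_u/N$. By \eqref{e:comm}, it kills all scalar multiples of the
vectors $(d, d^2, \ldots, d^m)$. As $|k^*| \ge m$, these vectors span
$k^m$, by Vandermonde's determinant. So $N$ contains every $U_{ia+jb}$
with $i,j > 0$.
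\end{proof}

For the rest of this section $\Psi$ is irreducible; for products see
Remark \ref{r:products}. The hypothesis of \cite{GR} can be put as
follows.

\begin{itemize}
\item[$(\dag)$]
If $k = \F_2$, then $\Psi$ has type $A_1$.\\
If $k = \F_3$, then $\Psi$ has type $A_n$ with $n \ne 3$, or
$E_6$, $E_7$, $E_8$.\\
If $k = \F_4$, then $\Psi$ does not have type $A_2$.\\
If $k$ is imperfect of characteristic $2$, then $\Psi$ does not have
type $C_n$, $n \ge 1$.
\end{itemize}

Note that $(\dag)$ implies the hypothesis of Lemma \ref{l:comm}.

\begin{lemma}
\label{l:torus}
If $(\dag)$ holds, then $\rho : \Z T \to k^\Pi$ is onto.
\end{lemma}

\begin{proof}
First, each component $\rho_\alpha : \Z T \to k$ is onto. Its image
contains all squares $c^2 = \alpha(h_\alpha(c))$, and every element of $k$
is a difference of two squares unless $k$ is imperfect of characteristic
$2$. In that case the type is not $C_n$, so
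$\langle \alpha, \gamma^\vee\rangle$ is odd for some $\gamma \in \Pi$, and
then $\alpha(T) = k^*$.

The kernels of the $\rho_\alpha$ are therefore maximal ideals. By the
Chinese remainder theorem it suffices to show that they are distinct. Given
$\alpha \ne \beta$ in $\Pi$, we exhibit $t \in T$ such that exactly one of
$\alpha(t)$, $\beta(t)$ equals $1$; then $t - 1$ lies in just one of the
two kernels.

In rank $2$ take
$t = h_\alpha(c^2)h_\beta(c^{-\langle \beta,\alpha^\vee\rangle})$.
Then $\beta(t) = 1$, while $\alpha(t) = c^3$, $c^2$, $c$ in type $A_2$,
$B_2$, $G_2$, respectively. By $(\dag)$, this differs from $1$ for some
$c \in k^*$.

In rank at least $3$ with $|k| \ge 4$, choose $\gamma \in \Pi$ orthogonal
to exactly one of $\alpha, \beta$. (Take $\gamma = \alpha$ if
$\alpha \perp \beta$, and otherwise a third node joined to one of them.)
The non-zero Cartan integers lie in $\{2,-1,-2\}$, so $t = h_\gamma(c)$
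works for any $c \in k^*$ with $c^2 \ne 1$.

There remain the types $A_n$, $n \ge 4$, and $E_n$ over $\F_3$. In these
diagrams no two nodes have the same neighbours. Take $t = h_\gamma(-1)$,
where $\gamma$ is joined to exactly one of $\alpha, \beta$.
\end{proof}

We can now prove the theorem of Guralnick and R\"ohrle.

\begin{thm}
\label{main}
If $(\dag)$ holds and $X$ is weakly closed in $U$, then $P = N_G(X)$
is a parabolic subgroup and $X = P_u$.
\end{thm}

\begin{proof}
The group $B$ normalizes $U$ and hence $X$. So $P$ is parabolic, of type
$J$, say. For $\gamma \in \Psi_J \cap \Psi^+$ we have
$s_\gamma X s_\gamma^{-1} = X \le U$, so (A) gives $u_\gamma = 0$ for all
$u \in X$. Thus $X \le P_u$.

Let $\alpha \in \Pi \setminus J$. Then $s_\alpha \notin P$, and weak
closure gives $s_\alpha X s_\alpha^{-1} \nleq U$. The only positive root
made negative by $s_\alpha$ is $\alpha$, so by (A) some $u \in X$ has
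$u_\alpha \ne 0$. But $\pi(X)$ is an ideal of $k^\Pi$, by
\eqref{e:action} and Lemma \ref{l:torus}. Hence
$\pi(X) = k^{\Pi \setminus J} = \pi(P_u)$, and Lemma \ref{l:comm} yields
\[
P_u = X(P_u \cap \ker\pi) = X[P_u,U].
\]
So $P_u/X = [P_u/X, U/X]$ lies in every term of the lower central series
of the nilpotent group $U/X$. Therefore $X = P_u$.
\end{proof}

The next example shows the advantage of working with simple roots only.
Even under $(\dag)$, invariance under $T$ alone does not force a subgroup
of $U$ to be generated by root subgroups.

\begin{ex}
\label{ex:g2}
Let $G = G_2(4)$, with long simple root $a$ and short simple root $b$.
Since $U_{2a+3b}$ is central in $U$, the elements
$x_a(c)x_{2a+3b}(c^2)$, for $c \in \F_4$, form a subgroup of order $4$.
It is normalized by $T$, because $b(t)^3 = 1$ for all $t \in T$, and it
contains no root subgroup.
\end{ex}

\section{Small Fields and Imperfect Fields}
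\label{sec:small}

We now drop $(\dag)$ and allow $\Psi$ to be reducible. Call $G$
\emph{standard} if every weakly closed subgroup of $U$ is the unipotent
radical of its normalizer. The proof above leads to an exact criterion.
The examples used for its necessity are modelled on \cite[Ex.\ 2.5]{GR}.

\begin{prop}
\label{p:criterion}
The group $G$ is standard if and only if $\rho$ is onto and, in case
$k = \F_3$, no component of $\Psi$ has type $G_2$.
\end{prop}

\begin{proof}
Suppose that these conditions hold. If $k = \F_2$, then $T = 1$ and the
surjectivity of $\rho$ forces $|\Pi| \le 1$. So Lemma \ref{l:comm} applies
in all cases. Apart from that lemma, the proof of Theorem \ref{main} uses
$(\dag)$ only through the surjectivity of $\rho$, and it does not
otherwise use irreducibility. Hence $G$ is standard.

For the converse, let $Y \le U$ be normal in $B$ with
$(1,\ldots,1) \in \pi(Y)$, and suppose that $gYg^{-1} \le U$.
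By the Bruhat decomposition, $g \in BwB$ for some $w \in W$, and then
$wYw^{-1} \le U$. By (A), $w$ keeps every simple root positive, so $w = 1$
and $g \in B$. Thus $Y$ is weakly closed with normalizer $B$. It remains to
find such a $Y \ne U$ when one of the conditions fails.

If $\rho$ is not onto, take $Y = \pi^{-1}(\rho(\Z T))$.

If $k = \F_3$ and there is a component of type $G_2$, take
$Y = \langle U_\alpha \mid \alpha \in \Pi\rangle [U,U]$.
As $U$ is a direct product over the components, in proving $Y \ne U$ we may
assume that $\Psi$ has type $G_2$, with $a$ long and $b$ short as before.
Put $M = U_{a+2b}U_{2a+3b}$. In (D), the coefficient at $a+3b$ is $\pm 3$
for both of the pairs $(a+b,b)$ and $(a+2b,b)$. Hence
$[U_\gamma,U_\delta] \le M$ for all pairs of positive roots other than
$\{a,b\}$. So $M$ is normal in $U$, and $U_{a+b}$, $U_{a+3b}$ are central
modulo $M$. Since $d^3 = d$ in $k$, it follows from \eqref{e:comm} that
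$[U,U]M/M$ is generated by
$x_{a+b}(\epsilon_1)x_{a+3b}(\epsilon_3)M$, which has order $3$.
Consequently $|[U,U]| \le 3^3$ and $|Y| \le 3^5 < |U|$.
\end{proof}

\begin{cor}
\label{c:list}
Let $\Psi$ be irreducible. Then $G$ fails to be standard precisely in the
following cases:
\begin{enumerate}
\item $k = \F_2$ and the rank is at least $2$;
\item $k = \F_3$ and the type is $A_3$, $B_3$, $B_4$, $G_2$, or $D_n$
with $n \ge 4$;
\item $k = \F_4$ and the type is $A_2$;
\item $k$ is imperfect of characteristic $2$ and the type is $C_n$ with
$n \ge 1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main} we need only consider the cases excluded by $(\dag)$.
In (1) we have $T = 1$, in (3) the two simple roots agree on $T$, and in (4)
the long simple root takes its values in the proper subfield of squares.
In each of these cases $\rho$ is not onto.

Let $k = \F_3$. Type $G_2$ is settled by Proposition \ref{p:criterion}.
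As in Lemma \ref{l:torus}, $\rho$ is onto if and only if the simple roots
$\alpha_1, \ldots, \alpha_n$ are distinct as characters
$T \to \{\pm 1\}$. This says that the sets
$S_i = \{j \mid \langle \alpha_i, \alpha_j^\vee\rangle \text{ is odd}\}$
are distinct. In type $D_n$, $n \ge 3$, two end nodes with a common
neighbour give the same set. For the other types we use Bourbaki's
numbering. In type $F_4$ the sets are $\{2\}$, $\{1\}$, $\{2,4\}$, $\{3\}$.
In type $C_n$, $n \ge 2$, they are
\[
S_1 = \{2\}, \quad S_i = \{i-1,i+1\} \ \ (1 < i < n), \quad
S_n = \varnothing.
\]
In both cases they are distinct. In type $B_n$, $n \ge 3$, they are as for
$C_n$, except that $S_{n-1} = \{n-2\}$ and $S_n = \{n-1\}$. Here a
coincidence occurs just for $n = 3, 4$.
\end{proof}

Thus the conclusion of Theorem \ref{main} also holds for $F_4(3)$, for
$C_n(3)$ with $n \ge 2$, and for $B_n(3)$ with $n \ge 5$. The comment
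after \cite[Ex.\ 2.5]{GR}, according to which further weakly closed
subgroups exist whenever $(\dag)$ fails, has to be amended accordingly.

\begin{rem}
\label{r:products}
Suppose that $\Psi$ is reducible and that each component satisfies $(\dag)$.
If $\alpha, \beta \in \Pi$ lie in different components and
$\alpha(T) \ne 1$, then some $t = h_\gamma(c)$, with $\gamma$ in the
component of $\alpha$, has $\alpha(t) \ne 1 = \beta(t)$. Moreover,
$\alpha(T) = 1$ only if $|k| \le 3$ and the component of $\alpha$ has type
$A_1$. So Lemma \ref{l:torus} and Theorem \ref{main} hold with the same
proofs, unless $|k| \le 3$ and two components have type $A_1$. In that
case two simple roots are trivial on $T$, so $\rho$ is not onto and $G$ is
not standard.
\end{rem}

\end{document}
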